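\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\res}{res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}

\title{Topological recursion for sums of random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

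\begin{abstract}
We determine what becomes of topological recursion when independent unitarily invariant random matrices are added. The correlation differentials of the sum are meromorphic on the fibre product of the spectral curves and satisfy the loop equations. For transversal summands they obey a closed recursion, with extra residues along an explicit correspondence. We classify the cases in which the extra poles are absent.

As an application, we show that for deterministic $M_1,M_2$ with arbitrary limiting spectra no spectral curve governs $M_1+UM_2U^*$ by the usual recursion, unless one limiting measure is a point mass or both have exactly two points in their support.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Topological recursion}
A \emph{spectral curve} in this paper consists of
\begin{itemize}
\item a compact connected Riemann surface $\Sigma$ with chosen $\fA$-cycles, and the Bergman kernel $B$ normalized on them;
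\item nonconstant meromorphic functions $x,y$ such that the zeros of $dx$ are simple, $y$ is regular and $dy\neq0$ at these zeros, and $x$ is regular at the zeros of $dy$. The zeros of $dy$ may be multiple.
\end{itemize}
Topological recursion \cite{EO07} starts from $\omega^{(0)}_1=-y\,dx$ and $\omega^{(0)}_2=B$. It defines the \emph{stable} differentials, those with $\chi=2g-2+n>0$, by
\begin{equation}\label{eq:TR}
\omega^{(g)}_n(z_1,z_I)=\frac12\sum_{dx(p)=0}\res_{z=p}
\frac{\int_z^{\sigma z}B(z_1,\cdot)}{\omega^{(0)}_1(\sigma z)-\omega^{(0)}_1(z)}\,E^{(g)}_n(z,\sigma z;z_I).
\end{equation}
Here $I=\{2,\dots,n\}$, $\sigma$ is the local involution at $p$ preserving $x$, and
\[
E^{(g)}_n(z,z';z_I)=\omega^{(g-1)}_{n+1}(z,z',z_I)+\sideset{}{'}\sum_{\substack{g_1+g_2=g\\ I_1\sqcup I_2=I}}\omega^{(g_1)}_{|I_1|+1}(z,z_{I_1})\,\omega^{(g_2)}_{|I_2|+1}(z',z_{I_2}),
\]
where the prime excludes $\omega^{(0)}_1$. These differentials satisfy the \emph{loop equations} at $p$ \cite{BEO15,BS17}. The linear one says that $\omega^{(g)}_n(z,z_I)+\omega^{(g)}_n(\sigma z,z_I)$ is holomorphic at $p$. The quadratic one says that $E^{(g)}_n(z,\sigma z;z_I)$, with the excluded terms restored, vanishes at $p$ to order at least two.

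\subsection{Sums of random matrices}
Let $M$ be a unitarily invariant random Hermitian matrix of size $N$. It has a \emph{topological expansion} if the cumulants of its traces have asymptotic expansions
\[
\kappa_n(\Tr M^{\ell_1},\dots,\Tr M^{\ell_n})\sim\sum_{g\ge0}N^{2-2g-n}m^{(g)}_{\ell_1,\dots,\ell_n}.
\]
Its correlation differentials are then the formal series
\begin{equation}\label{eq:moments}
\omega^{(g)}_n=\sum_{\ell_i\ge1}m^{(g)}_{\ell_1,\dots,\ell_n}\prod_{i=1}^n\frac{-dx_i}{x_i^{\ell_i+1}}
-\delta_{(g,n),(0,1)}\frac{dx_1}{x_1}+\delta_{(g,n),(0,2)}\frac{dx_1dx_2}{(x_1-x_2)^2}.
\end{equation}
A spectral curve is \emph{pointed} if it has a marked simple zero $o$ of $y$ at which $x=1/y+O(1)$. It \emph{governs} $M$ if its differentials expand at $o$ as \eqref{eq:moments}, with $x_i=x(z_i)$.

The GUE and the regular one-cut matrix models with polynomial potential are examples \cite{EO07,BG13}. So is a Haar conjugate of a deterministic matrix with eigenvalues $\xi_j$ of multiplicities $\alpha_jN$. Its curve is
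\begin{equation}\label{eq:det}
\Sigma=\PP,\qquad x=z,\qquad y=\sum_j\frac{\alpha_j}{z-\xi_j},\qquad o=\infty,
\end{equation}
and its stable differentials vanish.

The problem we solve is the following. \emph{Suppose that independent matrices $M_1,\dots,M_k$ are each governed by a spectral curve. Does their sum satisfy topological recursion, and if not, which recursion does it satisfy?}

\subsection{Historical perspective}
The limiting spectrum of the sum is Voiculescu's free convolution \cite{Voi91}. The covariance of the traces was found in \cite{PV07,CMSS07}; see \cite{BSX20} for mesoscopic scales. Expansions to all orders go back to \cite{Col03}, and \cite{GN15} computes them by a recursion on noncommutative polynomials that involves no curve.

Free cumulants of all orders and genera are additive, and their relation to moments was found in \cite{BDKS23,BCGLS}. This relation was simplified in \cite{Hoc23,ABDKSa} and identified in \cite{ABDKSa} with the $x-y$ swap of topological recursion. Thus every correlation differential of the sum is given by an explicit sum over graphs. That formula, however, has many spurious poles and does not show whether a recursion holds. Topological recursion is known when the added matrix is Gaussian, or more generally acts by a symplectic duality \cite{EO07,ABDKSb}. We know of no earlier answer for general summands.

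The closest recursions to ours are those with poles on anti-diagonals, found for the quartic Kontsevich model \cite{BHW22} and for the duals of equivariant topological recursion \cite{HLW26}. There the extra poles lie on graphs of automorphisms. Ours lie on a correspondence that is in general not a union of such graphs.

\subsection{Main results}
Fix pointed spectral curves $(\Sigma_a,X_a,Y_a,B_a,o_a)$ for $a=1,\dots,k$, with $k\ge2$. Normalize the fibre product $\{Y_1=\dots=Y_k\}\subset\prod_a\Sigma_a$ and let $C$ be the component through $o=(o_1,\dots,o_k)$. Let $\pi_a\colon C\to\Sigma_a$ be the projections. Put
\begin{equation}\label{eq:data}
y=\pi_a^*Y_a,\qquad x=\sum_a\pi_a^*X_a-\frac{k-1}{y},\qquad
B=\sum_a\pi_a^*B_a-(k-1)\frac{dy_1dy_2}{(y_1-y_2)^2}.
\end{equation}
These are the known first and second order laws of free convolution.

For $p,q$ in a generic fibre of $y$, let $\rho(p,q)$ be the number of indices $a$ with $\pi_a(p)\ne\pi_a(q)$. Then $B$ has a double pole with bi-residue $1-\rho(p,q)$ at $(p,q)$, and is regular there if $\rho(p,q)=1$. The poles of $B$ therefore lie on the diagonal and on the \emph{anti-diagonal}
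\[
D=\overline{\{(p,q): y(p)=y(q),\ \rho(p,q)\ge2\}}\subset C\times C.
\]
We write $D_{ij}=\{(z_i,z_j)\in D\}$, and call the divisors $\{z_i=\mathrm{const}\}$ \emph{vertical}.

The summands are \emph{transversal} if the following holds for all $a\neq b$. Whenever $c$ is the value of $Y_a$ at a zero of $dY_a$, the function $X_b$ is regular and $dY_b\ne0$ at every point of $Y_b^{-1}(c)$.

\begin{theorem}\label{thm:structure}
Let $M_1,\dots,M_k$ be independent and governed by these curves. Then $M_1+\dots+M_k$ has a topological expansion. Its correlation differentials are the expansions at $o$ of meromorphic differentials $\omega^{(g)}_n$ on $C^n$, with $\omega^{(0)}_1=-y\,dx$ and $\omega^{(0)}_2=B$. Moreover:
\begin{enumerate}
\item the stable differentials have poles only along vertical divisors and the $D_{ij}$;
\item the loop equations hold at each simple zero of $dx$ where $y$ is regular and $dy\ne0$;
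\item for transversal summands, the vertical poles lie only at the zeros of $dx$.
\end{enumerate}
\end{theorem}

The recursion involves a universal differential polynomial $Q^{(g)}_n$ in $dx$, $dy$ and the $\omega^{(g')}_{n'}$ with $2g'-2+n'<2g-2+n$. It is defined in \eqref{eq:Q}.

\begin{theorem}\label{thm:recursion}
Assume that the summands are transversal, and that the zeros of $dx$ on $C$ are simple and are not poles of $y$. Choose $\fA$-cycles on $C$ whose images in each $H_1(\Sigma_a)$ are combinations of $\fA$-cycles. This is always possible, and is no condition if the $\Sigma_a$ are rational. Let $B_C$ be the corresponding Bergman kernel of $C$. Then for $2g-2+n>0$
\begin{align}\label{eq:main}
\omega^{(g)}_n(z_1,z_I)={}&\frac12\sum_{dx(p)=0}\res_{z=p}
\frac{\int_z^{\sigma z}B_C(z_1,\cdot)}{\omega^{(0)}_1(\sigma z)-\omega^{(0)}_1(z)}\,E^{(g)}_n(z,\sigma z;z_I)\\
&-\sum_{j\in I}\ \sum_{q:\,(q,z_j)\in D}\res_{z=q}\Big(\int_q^zB_C(z_1,\cdot)\Big)\,Q^{(g)}_n(z,z_j;z_{I\setminus\{j\}}).\notag
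\end{align}
In $E^{(g)}_n$ and $Q^{(g)}_n$ one uses $\omega^{(0)}_2=B$.
\end{theorem}

\begin{remark}
The hypotheses can be arranged by small perturbations. For the curves \eqref{eq:det}, transversality means that different $Y_a$ have no finite critical value in common. It holds after a generic rescaling of the summands. Adding an independent GUE matrix of variance $t$ keeps transversality and replaces $x$ by $x+ty$. The other hypotheses then hold for all but finitely many $t$. We do not claim \eqref{eq:main} for non-transversal summands. The next two theorems need no genericity.
\end{remark}

Say that a series in three variables has \emph{finite rank} if it is a finite sum of products of series in one variable. In \eqref{eq:TR} the differential $\omega^{(0)}_3$ is a sum of one such product for each zero of $dx$. This remains true for any kernel and any local spectral curve with finitely many branch points. Finite rank is thus a necessary condition for topological recursion.

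\begin{theorem}\label{thm:class}
In the setting of Theorem~\ref{thm:structure} the following are equivalent:
\begin{enumerate}
\item[(a)] all stable $\omega^{(g)}_n$ have only vertical poles;
\item[(b)] $\omega^{(0)}_3$ has finite rank;
\item[(c)] either at most one $Y_a$ has degree greater than one, or exactly two do, both have degree two, and $x+x\circ\tau$ is constant, where $\tau$ acts by their two involutions.
\end{enumerate}
\end{theorem}

In the first case of (c), $D$ is empty and \eqref{eq:main} reduces to \eqref{eq:TR}. For deterministic summands we can also drop the assumption that they are governed by algebraic curves.

\begin{theorem}\label{thm:nogo}
Let $M_1,M_2$ be deterministic Hermitian matrices whose spectral measures converge in moments to compactly supported measures $\mu_1,\mu_2$. Let $U$ be Haar unitary and $H=M_1+UM_2U^*$. The series
\[
\sum_{\ell_i\geq1}\ \lim_{N\to\infty}N\kappa_3(\Tr H^{\ell_1},\Tr H^{\ell_2},\Tr H^{\ell_3})\prod_{i=1}^3x_i^{-\ell_i-1}
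\]
has finite rank if and only if one of the $\mu_a$ is a point mass or both are supported on two points. In all other cases $H$ does not satisfy topological recursion on any spectral curve with finitely many branch points.
\end{theorem}

\subsection{Organization of the paper}
Section~\ref{sec:mixed} states the facts about the $x-y$ swap that we use. Section~\ref{sec:local} studies the swap near a point. Theorem~\ref{thm:structure} is proved in Section~\ref{sec:conv}, and Theorems~\ref{thm:recursion} and~\ref{thm:class} in Section~\ref{sec:TR}. Section~\ref{sec:ex} gives examples, and Section~\ref{sec:app} proves Theorem~\ref{thm:nogo}.

\section{Mixed correlation differentials}\label{sec:mixed}

\subsection{Definition}
In Sections~\ref{sec:mixed} and~\ref{sec:local}, $C$ is any compact Riemann surface and $x,y$ are any nonconstant meromorphic functions on it.

A \emph{system} on $(C,x,y)$ is a family of symmetric meromorphic differentials $\omega^{(g)}_n$ such that $\omega^{(0)}_1=-y\,dx$ and such that
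\[
\tilde\omega^{(g)}_n=\omega^{(g)}_n-\delta_{(g,n),(0,2)}\frac{dx_1dx_2}{(x_1-x_2)^2}
\]
has no poles along the diagonals. Let $D\subset C^2$ be a symmetric curve, possibly empty, that contains neither the diagonal nor a vertical divisor. The system is \emph{$D$-tame} if $\omega^{(0)}_2$ has poles only on the diagonal and $D$, and the stable differentials have poles only on vertical divisors and the $D_{ij}$.

Put $\omega_n=\sum_g\hbar^{2g-2+n}\omega^{(g)}_n$ and $\cS(t)=(e^{t/2}-e^{-t/2})/t$. Let $L_x(w)=\hbar w\,\cS(\hbar w\partial_x)\circ\frac1{dx}$, an operator taking $1$-forms to functions. For disjoint sets $I,J$ of sizes $m,n$ define the \emph{mixed differentials} by
\begin{gather}\label{eq:graphs}
\omega_{m,n}(z_I;z_J)=\sum_g\hbar^{2g-2+m+n}\omega^{(g)}_{m,n}=\sum_\Gamma\frac1{|\mathrm{Aut}\,\Gamma|}\prod_{j\in J}O_j\prod_{e\in\Gamma}\omega_e,\\
O_jF=-\sum_{r\ge0}\Big(d_j\circ\frac1{dy_j}\Big)^r[w_j^r]\,\frac{dx_j}{\hbar w_j}\,e^{L_x(w_j)\omega_1(z_j)+w_jy_j}F.\notag
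\end{gather}
The conventions are as follows.
\begin{itemize}
\item $\Gamma$ runs over connected graphs with vertex set $I\sqcup J$ whose multiedges have at least two legs. The vertices in $I$ are univalent.
\item A multiedge $e$ with $l$ legs carries $\omega_l$, with one argument for each leg. If $l=2$ and both legs end at the same vertex, it carries $\tilde\omega_2$.
\item To obtain $\omega_e$, apply $L_x(w_j)$ in the argument of each leg ending at $j\in J$. Then set each argument equal to the variable of its vertex.
\item The exceptional values are $\omega_{1,0}=\omega_1$ and $\omega^{(0)}_{0,1}=-x\,dy$.
\end{itemize}
We call $z_I$ the $x$-variables and $z_J$ the $y$-variables, and write $\chi=2g-2+m+n$.

Each coefficient of \eqref{eq:graphs} is a finite sum. Counting powers of $\hbar$ shows that, for $\chi>0$, $\omega^{(g)}_{m,n}$ equals $(-1)^n\omega^{(g)}_{m+n}$ plus terms that involve only differentials with smaller $\chi$. We can therefore define
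\begin{equation}\label{eq:Q}
Q^{(g)}_n(z,z';z_I)=\omega^{(g)}_{n-2,2}(z_I;z,z')-\omega^{(g)}_n(z,z',z_I).
\end{equation}
The formula also shows that the mixed differentials of a $D$-tame system have poles only on vertical divisors, diagonals and the $D_{ij}$.

\subsection{The $x-y$ swap}
Single out a further variable $z$, and call $z_I,z_J$ \emph{spectators}. For $K\subset I\sqcup J$ put
\[
\cT^x_K=\sum_{l\ge1}\frac1{l!}\,L_x(w)^{\otimes l}\,\omega_{|K\cap I|+l,\,|K\cap J|}(z_{K\cap I},\bar z_1,\dots,\bar z_l;z_{K\cap J})\Big|_{\bar z_1=\dots=\bar z_l=z}.
\]
The operators act in the $\bar z_i$, and $\tilde\omega_2$ is used when $K=\emptyset$ and $l=2$. Set
\begin{equation}\label{eq:W}
\cW^x(w)=\frac{e^{\cT^x_\emptyset}}{\hbar w}\sum_{\mathcal P}\prod_{K\in\mathcal P}\cT^x_K,\qquad \cW^{x,(g)}=[\hbar^{2g-1+m+n}]\,\cW^x,
\end{equation}
where $\mathcal P$ runs over the set partitions of $I\sqcup J$. Define $\cT^y_K$ and $\cW^y$ in the same way, with $L_y$ in place of $L_x$ and with the $\bar z_i$ as $y$-variables.

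\begin{theorem}[{\cite[Propositions 4.2, 4.6 and 4.8]{ABDKSa}}]\label{thm:swap}
The following hold for every system.
\begin{enumerate}
\item The $\omega^{(g)}_{m,n}$ are symmetric in each group of variables. For $\chi>0$ they have no poles on the diagonals within a group.
\item The differentials $\omega^{\vee(g)}_n=\omega^{(g)}_{0,n}$ form a system on $(C,y,x)$, called the \emph{dual}. Its mixed differentials are the $\omega^{(g)}_{m,n}$ with the two groups exchanged.
\item For $(g,m,n)\ne(0,0,0)$,
\begin{equation}\label{eq:param}
\cW^{x,(g)}(w)=-\sum_{r\ge0}\partial_x^r\Big(e^{-wy}\frac{dy}{dx}\,[\tilde w^r]\,e^{\tilde wx}\cW^{y,(g)}(\tilde w)\Big).
\end{equation}
\end{enumerate}
\end{theorem}

Part (2) is obtained by iterating the $w^0$ coefficient of (3). By (2), each statement about systems has a \emph{mirror} version, with $x,\omega$ and $y,\omega^\vee$ exchanged. A system is $D$-tame if and only if its dual is.

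In \eqref{eq:param}, $e^{\tilde wx}\cW^{y,(g)}$ is a polynomial in $\tilde w$. Its constant term is $\omega^{(g)}_{m,n+1}/dy$, and its other coefficients involve only differentials with smaller $\chi$. In particular
\begin{equation}\label{eq:step}
\omega^{(g)}_{m+1,n}(z_I,z;z_J)+\omega^{(g)}_{m,n+1}(z_I;z,z_J)=d_zR,
\end{equation}
where $R$ is a differential polynomial in mixed differentials with smaller $\chi$. Each spectator occurs in exactly one factor of each monomial of $R$.

\section{Local properties of the swap}\label{sec:local}

\subsection{Periods}
\begin{lemma}\label{lem:periods}
Suppose that the $\omega^{(g)}_n$ with $\chi\ge0$ have, in each variable, zero residues and zero $\fA$-periods. Then so do all mixed differentials with $\chi\ge0$.
\end{lemma}
\begin{proof}
Use \eqref{eq:step} and induction on $\chi$, and for fixed $\chi$ on the number of $y$-variables. In $z$ the right-hand side is exact. In a spectator it is a linear combination of forms covered by the induction hypothesis.
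\end{proof}

\subsection{Loop equations}
Let $x$ be regular at $p$. The \emph{$j$-th $x$-loop equation} at $p$ is the condition
\begin{equation}\label{eq:loop}
\res_{z=p}f(x)\,[w^j]\cW^{x,(g)}(w)\,dx=0
\end{equation}
for all $g$, all germs $f$ holomorphic at $x(p)$, and all sets of generic spectators with $J=\emptyset$. At a simple zero of $dx$, the equations with $j=0,1$ are together equivalent to the linear and quadratic loop equations \cite[Sections 5.1 and 5.2]{ABDKSa}.

The next lemma adapts the proof of \cite[Proposition 5.8]{ABDKSa} to a single point of any order, following the remark after that proposition.

\begin{lemma}\label{lem:loop}
Consider a $D$-tame system and a point $p$ with $(p,p)\notin D$. Suppose that $x,y$ are regular at $p$, that $dy(p)\ne0$, and that $x-x(p)$ has order $\ell$ at $p$. The following are equivalent:
\begin{enumerate}
\item[(i)] the stable dual differentials have no pole at $p$;
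\item[(ii)] all $x$-loop equations hold at $p$;
\item[(iii)] the $x$-loop equations with $0\le j<\ell$ hold at $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
We begin with an observation. Suppose that a stable mixed differential has no pole at $p$ in its $y$-variables. Then it is jointly holomorphic when several of them tend to $p$ and the other variables are generic. This follows from Theorem~\ref{thm:swap}(1) and $(p,p)\notin D$. Likewise $\omega^{(0)}_2-dy_1dy_2/(y_1-y_2)^2$ is holomorphic at $(p,p)$. If such differentials are the only ones entering the $r$-th term of \eqref{eq:param}, that term has the form $\partial_x^r(\eta/dx)$ with $\eta$ a holomorphic form. It then does not contribute to \eqref{eq:loop}, because
\[
\res_p f(x)\,\partial_x^r(\eta/dx)\,dx=(-1)^r\res_pf^{(r)}(x)\,\eta=0.
\]

Assume (i). In the mirror of \eqref{eq:graphs} the $y$-variables are the univalent vertices. Hence no mixed differential has a pole at $p$ in a $y$-variable, and the observation gives (ii). The case excluded from \eqref{eq:param} is trivial, since there $\cW^{x,(0)}=e^{-wy}/w$. Clearly (ii) implies (iii).

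Assume (iii). We prove by induction on $\chi$ that no mixed differential has a pole at $p$ in a $y$-variable. By the induction hypothesis, only the term $r=0$ of \eqref{eq:param} contributes to \eqref{eq:loop}. This term is $-e^{-wy}\omega^{(g)}_{m,1}/dx$. Therefore
\[
\res_p f(x)\,y^j\,\omega^{(g)}_{m,1}=0\qquad(0\le j<\ell).
\]
The germs $f(x)y^j$ with $j<\ell$ span the local ring at $p$, so $\omega^{(g)}_{m,1}$ is holomorphic at $p$. Now regard \eqref{eq:step} as a form in one of the spectators $z_J$. It carries the conclusion from $\omega^{(g)}_{m+1,n}$ to $\omega^{(g)}_{m,n+1}$ for every $n\ge1$, and symmetry covers all the $y$-variables.
\end{proof}

\subsection{Poles of $x$ and $y$}
For a point $q$ put $r=\ord_qdx+1$ and $s=\ord_qdy+1$. The points with $r+s\le0$ are non-special in the sense of \cite{ABDKSc}. We need their regularity also when $D$ passes through $(q,q)$, so we give the count. The hypothesis on the kernel is
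\begin{equation}\label{eq:bound}
\ord_q\Big(\partial_{x_1}^i\partial_{x_2}^j\frac{\tilde\omega^{(0)}_2}{dx_1dx_2}\Big)\Big|_{z_1=z_2}\ge-r(i+j+2)\qquad(i,j\ge0).
\end{equation}
It holds for a Bergman kernel. Indeed, in a coordinate $t$ with $x=\mathrm{const}+t^r$, the form $\tilde\omega^{(0)}_2$ is a holomorphic form plus a form invariant under rescaling of $t$. The bound is preserved by pull-backs and by sums of the forms $\tilde\omega^{(0)}_2$.

\begin{lemma}\label{lem:count}
Consider a $D$-tame system whose stable differentials have only vertical poles, none of them at $q$. If $r+s\le0$ and \eqref{eq:bound} holds, then the stable dual differentials have no pole at $q$.
\end{lemma}
\begin{proof}
Put $\delta=-r-s\ge0$. In \eqref{eq:graphs}, let the variable of one vertex tend to $q$ and keep the others generic. Give $w^if$ the weight $\ord_qf-is$. The operator $\partial_x$ lowers the order by at most $r$, and $d\circ\frac1{dy}$ lowers it by at most $s$. After the exponential is expanded, the factors at this vertex are of three kinds.
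\begin{itemize}
\item A leg $w^{2i+1}\partial_x^{2i}(\eta/dx)$ on a holomorphic form $\eta$ has weight at least $1+\delta$. This includes the terms $\omega^{(g)}_1$, $g\geq1$, of the exponent.
\item A term $w^{2i+1}\partial_x^{2i}y$ of the exponent, with $i\ge1$, has weight at least $2\delta$.
\item A loop carrying $\tilde\omega^{(0)}_2$ has weight at least $2\delta$, by \eqref{eq:bound}.
\end{itemize}
A product of total weight $\nu$ contributes a form of order at least $\nu-\delta-1$. If it has a factor of the first kind, this order is nonnegative. Otherwise stability forces a factor of another kind, and the order is at least $\delta-1\ge-1$. In that case the product is divisible by $w^2$, so the form is exact and cannot have a simple pole.
\end{proof}

\begin{proposition}\label{prop:summand}
For the system defined by \eqref{eq:TR} on a spectral curve, the stable dual differentials have poles only at the zeros of $dy$, and have zero residues and $\fA$-periods. They satisfy all $y$-loop equations at the zeros of $dy$.
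\end{proposition}
\begin{proof}
The system is tame with $D=\emptyset$. At the zeros of $dx$ apply Lemma~\ref{lem:loop}, (iii)$\Rightarrow$(i). At a pole of $x$ or $y$, the definition of a spectral curve gives $r+s\le0$, and Lemma~\ref{lem:count} applies. Where $r=s=1$, every term of \eqref{eq:graphs} is holomorphic. The remaining claims follow from Lemma~\ref{lem:periods} and the mirror of Lemma~\ref{lem:loop}, (i)$\Rightarrow$(ii).
\end{proof}

For simple zeros of $dy$ this proposition is contained in the main theorem of \cite{ABDKSa}.

\section{Convolution of spectral curves}\label{sec:conv}

\subsection{Additivity}
We return to the data \eqref{eq:data}. Let $\omega^\vee_a$ be the dual system of the $a$-th curve. Put $\varepsilon^{(0)}_1=-dy/y$ and $\varepsilon^{(0)}_2=dy_1dy_2/(y_1-y_2)^2$, and let all other $\varepsilon^{(g)}_n$ be zero. The differentials
\begin{equation}\label{eq:sum}
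\omega^{\vee(g)}_n=\sum_a\pi_a^*\omega^{\vee(g)}_{a,n}-(k-1)\varepsilon^{(g)}_n
\end{equation}
form a $D$-tame system on $(C,y,x)$, with $\omega^{\vee(0)}_1=-x\,dy$ and $\omega^{\vee(0)}_2=B$. By Proposition~\ref{prop:summand}, its stable differentials have only vertical poles. These lie over the zeros of the $dY_a$.

\begin{definition}
The \emph{convolution} of the $k$ curves is the system $\omega$ on $(C,x,y)$ dual to \eqref{eq:sum}.
\end{definition}

From the next subsection on, the proofs use only this definition. Their conclusions hold whether or not the curves come from matrices. The link with matrices is the additivity of free cumulants \cite{CMSS07,BCGLS}, which we recall.

Call a series of the form
\[
\exp\sum_{g,n}\frac{\hbar^{2g-2+n}}{n!}\sum_{\ell_i\geq1}m^{(g)}_{\ell_1,\dots,\ell_n}\prod_i\frac{p_{\ell_i}}{\ell_i}
\]
\emph{topological}. Let $\cD$ multiply the Schur function $s_\lambda(p)$ by $\prod_{\square\in\lambda}(1+\hbar\,\mathrm{content}(\square))$. We use the following theorem of \cite{BDKS23,BCGLS}, in the form given in \cite[Sections 1.4 and 1.5]{ABDKSa}. The operator $\cD$ is a bijection on topological series. If $Z$ and $\cD^{-1}Z$ have coefficients $m$ and $\check m$, then the formal system \eqref{eq:moments} is dual to
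\[
\varepsilon^{(g)}_n+\sum_{\ell_i\ge1}\check m^{(g)}_{\ell_1,\dots,\ell_n}\prod_i(-y_i^{\ell_i-1}dy_i).
\]

Now put $\hbar=1/N$ and $Z_M=\EE\exp\sum_\ell p_\ell\Tr M^\ell/\ell$. The character expansion of the unitary integral gives
\[
\EE\,e^{N\Tr MT}=\cD^{-1}Z_M\big|_{p_\ell=\Tr T^\ell}.
\]
By independence, in all degrees up to $N$,
\begin{equation}\label{eq:Z}
\cD^{-1}Z_{M_1+\dots+M_k}=\prod_a\cD^{-1}Z_{M_a}.
\end{equation}
Each cumulant of the sum is thus a polynomial in those of the summands, with coefficients rational in $N$. We may therefore substitute asymptotic expansions. By \eqref{eq:Z} the $\check m$ add, and this is \eqref{eq:sum}. So the sum has a topological expansion, and its correlation differentials are the expansions of the convolution at $o$.

\subsection{Proof of Theorem~\ref{thm:structure}}
Statement (1) holds because the dual of a $D$-tame system is $D$-tame.

Suppose that $(q,q)\in D$. Then there are pairs of points arbitrarily close to $q$, with equal values of $y$, that differ in two fixed factors. So at least two of the maps $Y_a$ are ramified at $\pi_a(q)$.

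If $y$ is regular at $p$ and $dy(p)\ne0$, then no $Y_a$ is ramified at $\pi_a(p)$. Hence $(p,p)\notin D$, and the stable differentials \eqref{eq:sum} are holomorphic at $p$. Lemma~\ref{lem:loop}, (i)$\Rightarrow$(ii), gives statement (2).

For (3), let $q$ be a point that is not a zero of $dx$. There are two cases.

\emph{Case 1: no $\pi_a(q)$ is a zero of $dY_a$.} The stable differentials \eqref{eq:sum} are holomorphic at $q$, and $dy$ has no zero there. If $x$ and $y$ are both regular at $q$, every term in the mirror of \eqref{eq:graphs} is holomorphic. Otherwise $r+s\le0$. We have
\[
B-\varepsilon^{(0)}_2=\sum_a\big(\pi_a^*B_a-\varepsilon^{(0)}_2\big),
\]
so the mirror of \eqref{eq:bound} holds. The mirror of Lemma~\ref{lem:count} shows that there is no pole at $q$.

\emph{Case 2: $\pi_a(q)$ is a zero of $dY_a$.} By transversality, for $b\ne a$ the function $Y_b-y(q)$ is a local coordinate at $\pi_b(q)$, and $X_b$ is regular there. Also $y(q)\ne0$, since $X_b$ has a pole at $o_b\in Y_b^{-1}(0)$. It follows that $\pi_a$ is a local isomorphism at $q$, that $(q,q)\notin D$, and that $x-\pi_a^*X_a$ is a holomorphic function of $y$ near $q$. In particular $x-x(q)$ is a local coordinate. By the mirror of Lemma~\ref{lem:loop}, it suffices to prove the $y$-loop equations at $q$.

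Take generic spectators $z_J$, all of them $y$-variables. The series $\cT^y_K$ is linear in the differentials \eqref{eq:sum}. Thus $\cT^y_K=\pi_a^*\cT^y_{a,K}+H_K$, where $H_K$ collects the contributions of the other summands and of $\varepsilon$. Every coefficient of $H_K$ is a holomorphic function of $y$ near $y(q)$. Substituting into \eqref{eq:W} gives
\[
\cW^y(z_J)=\sum_{J'\subset J}\pi_a^*\cW^y_a(z_{J'})\cdot e^{H_\emptyset}\sum_{\mathcal P}\prod_{K\in\mathcal P}H_K,
\]
where $\mathcal P$ runs over the partitions of $J\setminus J'$. By Proposition~\ref{prop:summand}, $\cW^y_a$ satisfies all $y$-loop equations at $\pi_a(q)$. These equations are preserved under multiplication by holomorphic functions of $y$. So they hold for $\cW^y$, and there is no pole at $q$. \qed

\section{Topological recursion}\label{sec:TR}

\subsection{Proof of Theorem~\ref{thm:recursion}}
We first construct the $\fA$-cycles. By transversality, a loop around a finite critical value of $Y_a$ acts trivially on the fibres of the other $Y_b$. The loops around all these values act transitively on the fibre of $Y_a$. So the monodromy is transitive on the product of the fibres, and $C$ is the whole normalized fibre product.

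For $a\ne b$, the map $\pi_{b*}\pi_a^*$ on first cohomology therefore factors through $H^1(\PP)=0$. Let $\Lambda_a\subset H^1(\Sigma_a,\mathbb Q)$ be the annihilator of the $\fA$-cycles. Then $\sum_a\pi_a^*\Lambda_a$ is isotropic. Extend it to a Lagrangian subspace, and take $\fA$-cycles on $C$ that span the annihilator of this subspace.

For any such cycles, the differentials \eqref{eq:sum} with $\chi\geq0$ have zero residues and $\fA$-periods. By the mirror of Lemma~\ref{lem:periods}, so does $\omega^{(g)}_n$. For generic $z_I$ we obtain
\begin{equation}\label{eq:proj}
\omega^{(g)}_n(z_1,z_I)=\sum_q\res_{z=q}\Big(\int_q^zB_C(z_1,\cdot)\Big)\,\omega^{(g)}_n(z,z_I),
\end{equation}
because the difference of the two sides is holomorphic with zero $\fA$-periods. By Theorem~\ref{thm:structure}, $q$ runs over the zeros of $dx$ and the points with $(q,z_j)\in D$.

Let $p$ be a zero of $dx$. We saw in Case 2 above that $dx\ne0$ at the zeros of $dy$. Hence $dy(p)\neq0$ and the loop equations hold at $p$. They show that
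\[
\omega^{(g)}_n(z,z_I)+\frac{E^{(g)}_n(z,\sigma z;z_I)}{\omega^{(0)}_1(\sigma z)-\omega^{(0)}_1(z)}
\]
is holomorphic at $p$. The second summand is odd under $\sigma$. Symmetrizing the residue in \eqref{eq:proj} gives the first line of \eqref{eq:main}.

Next consider $\omega^{(g)}_{n-2,2}(z_{I\setminus\{j\}};z,z_j)$, computed from \eqref{eq:sum} by the mirror of \eqref{eq:graphs}. In that formula $z$ and $z_j$ are univalent vertices. The stable differentials \eqref{eq:sum} have only vertical poles. So a pole along $(z,z_j)\in D$ could only come from an edge carrying $B$ that joins these two vertices. By connectedness such an edge is the whole graph, and then $(g,n)=(0,2)$. In the stable range there is thus no such pole. By \eqref{eq:Q}, the principal part of $\omega^{(g)}_n(z,z_I)$ at a point $q$ with $(q,z_j)\in D$ equals that of $-Q^{(g)}_n$. This gives the second line of \eqref{eq:main}. \qed

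\subsection{The three-point function}
For a symmetric bidifferential $\beta$ and a function $f$ put
\[
\Phi[\beta,f]=\sum_{i=1}^3d_i\frac{\beta(z_i,z_j)\beta(z_i,z_l)}{df_i\,dy_i},\qquad\{i,j,l\}=\{1,2,3\}.
\]
The mirror of \eqref{eq:graphs} gives
\begin{equation}\label{eq:03}
\omega^{(0)}_3=-\omega^{\vee(0)}_3-\Phi[B,x].
\end{equation}

Let $t\mapsto(p_1(t),p_2(t))$ parametrize a non-vertical curve in $C^2$ near a generic point, and let a dot denote $d/dt$. Suppose that
\[
\beta(p_1(t_1),p_2(t_2))=\big(c\,(t_1-t_2)^{-2}+O(1)\big)\,dt_1dt_2 .
\]
Differentiating, we see that $\Phi[\beta,f]$ has a pole of order at most three along this curve. The coefficient of $(t_1-t_2)^{-3}dt_1dt_2$ is
\begin{equation}\label{eq:triple}
-2c\left(\frac{\beta(p_1,z_3)/dt}{(\dot f\dot y)(p_1)}-\frac{\beta(p_2,z_3)/dt}{(\dot f\dot y)(p_2)}\right).
\end{equation}

We also use a simple criterion. A symmetric meromorphic differential on $C^3$, holomorphic at $(o,o,o)$, has finite rank if and only if its poles are vertical. Indeed, if the rank is finite, its Taylor coefficients in two of the variables span a finite-dimensional space $V$ of meromorphic forms, and the differential lies in $V^{\otimes3}$. The converse is the K\"unneth formula for sections of line bundles.

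\subsection{Proof of Theorem~\ref{thm:class}}
The criterion gives (a)$\Rightarrow$(b).

Assume (b). A generic fibre of $y$ on $C$ maps onto the fibre of each $Y_a$. If $D$ is empty, any two of its points differ in at most one factor. This factor must be the same for all pairs, so all the other $Y_a$ have degree one.

Otherwise take a generic pair $(p_1,p_2)\in D$ and the parameter $t=y$. Write $c(p,q)=1-\rho(p,q)$, so that $c=c(p_1,p_2)\le-1$. By \eqref{eq:03}, the expression \eqref{eq:triple} vanishes for $\beta=B$ and $f=x$. Comparing its double poles in $z_3$ gives
\begin{equation}\label{eq:between}
\frac{c(p_1,q)}{\dot x(p_1)}=\frac{c(p_2,q)}{\dot x(p_2)}
\end{equation}
for all $q$ in the fibre. The choices $q=p_1$ and $q=p_2$ give $c^2=1$. Hence $c=-1$ and $\dot x(p_2)=-\dot x(p_1)$. Now \eqref{eq:between} says that
\[
\rho(p_1,q)+\rho(p_2,q)=2=\rho(p_1,p_2).
\]
So in every factor $q$ agrees with $p_1$ or with $p_2$. The two factors in which $p_1$ and $p_2$ differ thus have degree two, and all others have degree one. Finally $p_2=\tau p_1$ and $d(x+x\circ\tau)=0$. This proves (c).

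Assume (c). In the first case $D$ is empty and (a) follows. In the second case $D$ is the graph of $\tau$. The trace under $Y_a$ of a stable $\omega^{\vee(g)}_{a,n}$, taken in one variable, is a form on $\PP$. By Proposition~\ref{prop:summand} and the $y$-loop equation with $j=0$, it is holomorphic and hence zero. Similarly, the trace of $B_a$ is $\varepsilon^{(0)}_2$. Therefore the summands of degree one contribute only to $x$, while $B$ and the stable differentials \eqref{eq:sum} are odd under $\tau$ in each variable. The form $dx$ is odd as well.

Apply $\tau$ to the variable of one vertex in the mirror of \eqref{eq:graphs}. On the product of the exponential and the legs at that vertex, this has the same effect as $w\mapsto-w$. The $r$-th term therefore acquires a sign $(-1)^{r+1}$ from $[w^r]w^{-1}$, and a sign $(-1)^r$ from $(d\circ\frac1{dx})^r$. So every stable $\omega^{(g)}_n$ is odd under $\tau$ in each variable. It has no pole on the diagonals, hence none on the graph of $\tau$. This proves (a). \qed

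\section{Examples}\label{sec:ex}

\subsection{Genus zero}
With $B_{ij}=B(z_i,z_j)$, the first extra term in \eqref{eq:main} is
\[
Q^{(0)}_3(z_1,z_2;z_3)=d_1\frac{B_{12}B_{13}}{dx_1dy_1}+d_2\frac{B_{12}B_{23}}{dx_2dy_2}.
\]

\subsection{Genus one}
Let all summands be deterministic, and let a prime denote $d/dy$. Let $S_a$ be the Schwarzian derivative of $X_a$ with respect to $y$. Apply the mirror of \eqref{eq:graphs} to the sum and to each summand. This gives
\[
\omega^{(1)}_1=d\Big(\Psi\big(x,\textstyle\sum_aS_a\big)-\sum_a\Psi(X_a,S_a)\Big),\qquad \Psi(f,S)=\frac{(f''/f')'-2S}{24f'}.
\]
For two matrices with eigenvalues $\pm1$ in equal numbers we get $\omega^{(1)}_1=d(-y^4/2+O(y^6))$, that is, $m^{(1)}_4=-2$. This agrees with the exact value $\EE\Tr H^4=6N-2N/(N^2-1)$.

\subsection{The exceptional case}\label{sec:two}
Consider the curve \eqref{eq:det} with two eigenvalues. The two values of $z$ over a given $y$ add up to $\xi_1+\xi_2+1/y$. For two such summands $x+x\circ\tau$ is therefore constant, and Theorem~\ref{thm:class}(c) holds.

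\section{Application to arbitrary spectra}\label{sec:app}

We now prove Theorem~\ref{thm:nogo}. By \eqref{eq:Z}, each cumulant of $H$ is a polynomial in the normalized moments of $M_1,M_2$, with coefficients rational in $N$. Treating these moments as parameters shows that the limits in the theorem exist and are given by \eqref{eq:03}.

Let $u,v=1/y+O(1)$ be the functional inverses of the Cauchy transforms of $\mu_1,\mu_2$. Put $B^f=df_1df_2/(f_1-f_2)^2$. Then $x=u+v-1/y$ and $B=B^u+B^v-B^y$. Each summand has vanishing $\omega^{(0)}_3$, so three applications of \eqref{eq:03} give
\begin{equation}\label{eq:F}
\omega^{(0)}_3=-\Phi[B,x]+\Phi[B^u,u]+\Phi[B^v,v].
\end{equation}

If one $\mu_a$ is a point mass, this vanishes. If both are two-point measures, it has finite rank by Section~\ref{sec:two} and Theorem~\ref{thm:class}. Conversely, assume that it has finite rank and that neither measure is a point mass. The latter means that $\C(u)\ne\C(y)$ and $\C(v)\neq\C(y)$.

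\subsection{The functions $y,u,v$ are pairwise algebraically dependent}
Suppose not. Algebraic dependence is an equivalence relation on these three functions. So one of them, $f$, is independent of each of the other two, $h$ and $\bar h$. If $y\in\{h,\bar h\}$, we can choose the names so that $\bar h\notin\C(h)$.

Let $K=\C((y))$, and let $\Omega\supset K$ be an algebraically closed field of sufficiently large transcendence degree. Choose three $\C$-embeddings $s_i\colon K\to\Omega$ as follows.
\begin{itemize}
\item $s_1$ is the inclusion.
\item $s_2$ fixes $f$, and sends a transcendence basis of $K$ over $\C(f)$ to elements algebraically independent over $K$.
\item $s_3$ fixes $h$, and sends a transcendence basis of $K$ over $\C(h)$ to elements algebraically independent over $K\cdot s_2(K)$. If $y\in\{h,\bar h\}$, we also require $s_3(\bar h)\ne\bar h$.
\end{itemize}
Among $y,u,v$, the maps $s_1,s_2$ agree only on $f$. The maps $s_1,s_3$ agree either only on $h$ or exactly on $u$ and $v$. The maps $s_2,s_3$ agree on none of the three.

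The homomorphisms $\varphi\mapsto\sum_js_i(\varphi^{(j)})\,\epsilon_i^j/j!$ from $K$ to $\Omega[[\epsilon_i]]$ commute with differentiation. By assumption, $\omega^{(0)}_3/dy_1dy_2dy_3$ lies in $K^{\otimes3}$. After denominators are cleared, \eqref{eq:F} is an identity in $K^{\otimes3}$, and we can apply the three homomorphisms to it. Its right-hand side must then become a power series in $\epsilon_1,\epsilon_2,\epsilon_3$.

However, $B_{12}$ and $B_{13}$ become series with nonzero leading homogeneous parts $b_{12}$ and $b_{13}$ of degree $-2$. The kernel $B_{23}$ is regular. For each of $B^u$ and $B^v$, at most one of the three pairs is singular. The part of degree $-5$ of the right-hand side is therefore
\[
-\partial_{\epsilon_1}(b_{12}b_{13})/s_1(x')\ne0 .
\]
This is a contradiction.

\subsection{The Cauchy transforms are rational}
Let $C$ be the curve with function field $\C(y,u,v)$, and let $o\in C$ be the point given by the expansion in $y$. The differential \eqref{eq:F} is meromorphic on $C^3$, and it has only vertical poles. The bi-residue of $B$ at a generic point $(p,q)$ of a polar curve is
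\[
c(p,q)=[u(p)=u(q)]+[v(p)=v(q)]-[y(p)=y(q)],
\]
where a bracket is $1$ if the equality holds and $0$ otherwise.

Suppose that there is a curve of pairs $(p_1(t),p_2(t))$ on which $u(p_1)=u(p_2)$ but $y(p_1)\neq y(p_2)$. Take $t$ generic. Let $\mathcal Y_i,\mathcal U_i,\mathcal V_i$ be the fibres of $y,u,v$ through $p_i$. Put
\[
a_i=\frac1{(\dot x\dot y)(p_i)},\qquad\theta=\frac{\dot y(p_1)}{\dot y(p_2)},\qquad\lambda_f=a_1(1-\theta)\frac{dx}{df}(p_1).
\]
The triple pole of \eqref{eq:F} along this curve vanishes. Use \eqref{eq:triple} and compare the double poles in $z_3$. This gives, for all $q\in C$,
\begin{equation}\label{eq:star}
c(p_1,p_2)\big(a_1c(p_1,q)-a_2c(p_2,q)\big)=\lambda_u\one_{\mathcal U_1}(q)+[v(p_1)=v(p_2)]\,\lambda_v\one_{\mathcal V_1}(q).
\end{equation}

\emph{Case 1: $v(p_1)=v(p_2)$.} Here $c(p_1,p_2)=2$. Taking $q=p_1$ and $q=p_2$ in \eqref{eq:star} gives $a_2=-a_1$ and $\lambda_u+\lambda_v=6a_1$. The second equation reads
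\[
(1-\theta)\Big(\frac{dx}{du}+\frac{dx}{dv}\Big)(p_1)=6 .
\]
So $\theta$ is a meromorphic function of $p_1\in C$. At $o$, both $dx/du$ and $dx/dv$ are $1+O(y^2)$, and hence $\theta=-2+O(y^2)$. For general $q$, \eqref{eq:star} becomes
\[
\one_{\mathcal Y_1}+\one_{\mathcal Y_2}=\Big(2-\frac{\lambda_u}{2a_1}\Big)\one_{\mathcal U_1}+\Big(2-\frac{\lambda_v}{2a_1}\Big)\one_{\mathcal V_1}.
\]
The two coefficients on the right tend to $1/2$ as $p_1\to o$, so generically neither is $0$ or $1$. The left-hand side takes only the values $0$ and $1$. Hence $\mathcal U_1=\mathcal V_1=\mathcal Y_1\sqcup\mathcal Y_2$.

It follows that $u,v\in\C(y)$ and that $u$ has degree two. Thus $y(p_2)=\iota(y(p_1))$ for a M\"obius involution $\iota$, with $\iota'=1/\theta=-\frac12+O(y^2)$. This forces $\iota$ to be affine with slope $-\frac12$, which is impossible for an involution.

\emph{Case 2: $v(p_1)\ne v(p_2)$.} Here $c(p_1,p_2)=1$. Taking $q=p_1$ gives $a_1-a_2=\lambda_u$, and \eqref{eq:star} becomes
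\[
a_1(\one_{\mathcal V_1}-\one_{\mathcal Y_1})=a_2(\one_{\mathcal V_2}-\one_{\mathcal Y_2}).
\]
We have $\mathcal V_1\ne\mathcal Y_1$, because $\C(v)\ne\C(y)$. Also $\mathcal V_1\cap\mathcal V_2=\mathcal Y_1\cap\mathcal Y_2=\emptyset$. Evaluating at a point that lies in exactly one of $\mathcal V_1,\mathcal Y_1$ gives $a_2=-a_1$. Therefore
\[
\mathcal V_1\sqcup\mathcal V_2=\mathcal Y_1\sqcup\mathcal Y_2,\qquad 2\frac{du}{dx}(p_1)=1-\theta .
\]
The sets $\mathcal V_1$ and $\mathcal Y_1$ are then distinct and of equal size. So there is a point $p_3\in\mathcal V_1\setminus\mathcal Y_1$, and it lies in $\mathcal Y_2$. By Case 1, $u(p_3)\ne u(p_1)$. Apply the same argument to the pairs $(p_1,p_3)$, with $u$ and $v$ exchanged. Since $y(p_3)=y(p_2)$, it gives $2\frac{dv}{dx}(p_1)=1-\theta$. Hence $u-v$ is constant, contradicting $v(p_1)\ne v(p_2)$.

Both cases are impossible, so $y$ is constant on the fibres of $u$. Thus $y\in\C(u)$, and by symmetry $y\in\C(v)$.

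\subsection{Conclusion of the proof}
Both Cauchy transforms are rational, so $\mu_1$ and $\mu_2$ have finite support. The differential \eqref{eq:F} is then the three-point differential of the convolution of two curves \eqref{eq:det}. The degree of $Y_a$ is the number of atoms of $\mu_a$, which is at least two. By Theorem~\ref{thm:class}, both numbers equal two. \qed

\begin{thebibliography}{ABDKSa}

\bibitem[ABDKSa]{ABDKSa} A.~Alexandrov, B.~Bychkov, P.~Dunin-Barkowski, M.~Kazarian, S.~Shadrin, \emph{A universal formula for the $x-y$ swap in topological recursion}, arXiv:2212.00320.

\bibitem[ABDKSb]{ABDKSb} A.~Alexandrov, B.~Bychkov, P.~Dunin-Barkowski, M.~Kazarian, S.~Shadrin, \emph{Topological recursion, symplectic duality, and generalized fully simple maps}, arXiv:2304.11687.

\bibitem[ABDKSc]{ABDKSc} A.~Alexandrov, B.~Bychkov, P.~Dunin-Barkowski, M.~Kazarian, S.~Shadrin, \emph{Degenerate and irregular topological recursion}, arXiv:2408.02608.

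\bibitem[BSX20]{BSX20} Z.~Bao, K.~Schnelli, Y.~Xu, \emph{Central limit theorem for mesoscopic eigenvalue statistics of the free sum of matrices}, arXiv:2001.07661.

\bibitem[BCGLS]{BCGLS} G.~Borot, S.~Charbonnier, E.~Garcia-Failde, F.~Leid, S.~Shadrin, \emph{Functional relations for higher-order free cumulants}, arXiv:2112.12184.

\bibitem[BEO15]{BEO15} G.~Borot, B.~Eynard, N.~Orantin, \emph{Abstract loop equations, topological recursion and new applications}, Commun. Number Theory Phys. 9 (2015), 51--187.

\bibitem[BG13]{BG13} G.~Borot, A.~Guionnet, \emph{Asymptotic expansion of $\beta$ matrix models in the one-cut regime}, Comm. Math. Phys. 317 (2013), 447--483.

\bibitem[BS17]{BS17} G.~Borot, S.~Shadrin, \emph{Blobbed topological recursion: properties and applications}, Math. Proc. Cambridge Philos. Soc. 162 (2017), 39--87.

\bibitem[BHW22]{BHW22} J.~Branahl, A.~Hock, R.~Wulkenhaar, \emph{Blobbed topological recursion of the quartic Kontsevich model I: loop equations and conjectures}, Comm. Math. Phys. 393 (2022), 1529--1582.

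\bibitem[BDKS23]{BDKS23} B.~Bychkov, P.~Dunin-Barkowski, M.~Kazarian, S.~Shadrin, \emph{Generalised ordinary vs fully simple duality for $n$-point functions and a proof of the Borot--Garcia-Failde conjecture}, Comm. Math. Phys. 402 (2023), 665--694.

\bibitem[Col03]{Col03} B.~Collins, \emph{Moments and cumulants of polynomial random variables on unitary groups, the Itzykson--Zuber integral, and free probability}, Int. Math. Res. Not. 2003, 953--982.

\bibitem[CMSS07]{CMSS07} B.~Collins, J.~Mingo, P.~\'Sniady, R.~Speicher, \emph{Second order freeness and fluctuations of random matrices III. Higher order freeness and free cumulants}, Doc. Math. 12 (2007), 1--70.

\bibitem[EO07]{EO07} B.~Eynard, N.~Orantin, \emph{Invariants of algebraic curves and topological expansion}, Commun. Number Theory Phys. 1 (2007), 347--452.

\bibitem[GN15]{GN15} A.~Guionnet, J.~Novak, \emph{Asymptotics of unitary multimatrix models: the Schwinger--Dyson lattice and topological recursion}, J. Funct. Anal. 268 (2015), 2851--2905.

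\bibitem[Hoc23]{Hoc23} A.~Hock, \emph{A simple formula for the $x$-$y$ symplectic transformation in topological recursion}, J. Geom. Phys. 194 (2023), 105027.

\bibitem[HLW26]{HLW26} A.~Hock, J.~Lindner, R.~Wulkenhaar, \emph{Universal $x$-$y$ duality in equivariant topological recursion and quartic Kontsevich model}, arXiv:2611.08018.

\bibitem[PV07]{PV07} L.~Pastur, V.~Vasilchuk, \emph{On the law of addition of random matrices: covariance and the central limit theorem for traces of resolvent}, CRM Proc. Lecture Notes 42 (2007), 399--416.

\bibitem[Voi91]{Voi91} D.~Voiculescu, \emph{Limit laws for random matrices and free products}, Invent. Math. 104 (1991), 201--220.

\end{thebibliography}

\end{document}
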